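\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ff}{\mathsf f}
\newcommand{\rr}{\mathsf r}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[Dynamical difference equations and their solutions]
{Dynamical difference equations for Kac-Moody algebras
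and their hypergeometric solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Varchenko proved that the dynamical difference equations of a
simple Lie algebra are consistent and commute with the trigonometric KZ
equations. We extend the equations and this theorem to all symmetrizable
Kac-Moody algebras, and show that the Schechtman-Varchenko hypergeometric
integrals solve the joint system. For simple Lie algebras this proves a
conjecture of Tarasov and Varchenko, previously established for
$\mathfrak{sl}_n$.
\end{abstract}

\maketitle

\section{Introduction}

In 2000, V.~Tarasov and A.~Varchenko \cite{TV} found that the trigonometric
KZ equations of a simple Lie algebra $\g$, which involve a parameter $\la$
from the Cartan subalgebra, are accompanied by a system of difference
equations in $\la$, the {\bf dynamical difference equations}. They made two
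conjectures about this system. The first says that it commutes with the KZ
equations for every $\g$; they verified this outside types $E_8,F_4,G_2$.
The second says that it is satisfied by the hypergeometric integrals
\cite{SV} which solve the KZ equations. P.~Etingof and A.~Varchenko
\cite{EV1} proved the first conjecture, by deriving the difference equations
from the dynamical Weyl group of the affinization of $\g$. Y.~Markov and
A.~Varchenko \cite{MV} proved the second one for $\g=\mathfrak{sl}_n$, by a
computation in specially chosen PBW bases. To our knowledge, it has remained
open in the other types.

In this paper we strengthen the theorem of \cite{EV1} (see Section 9.2 there)
in two directions. First, we construct the dynamical difference equations for
any symmetrizable Kac-Moody algebra and any modules from category $\OO$, and
prove that they are consistent and commute with the KZ equations (Theorem
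\ref{compat}). In fact, the matrix of inner products of simple roots may be
any symmetric complex matrix. In this generality reflections do not suffice,
since imaginary roots contribute factors of their own.

Second, we prove that for all these Lie algebras and all highest weight
modules, the hypergeometric integrals satisfy the dynamical difference
equations (Theorem \ref{main}). This is our main result. It settles the
second conjecture of \cite{TV} for every simple Lie algebra. As applications,
we compute the eigenvalues of the dynamical operators on Bethe vectors, and
express determinants of hypergeometric integrals through gamma functions, up
to a periodic factor.

The idea of the proof is to break the shift of $\la$ into small steps. The
dynamical operator is a product over the walls of an affine hyperplane
arrangement. We attach an integrand to every alcove of the arrangement, so
that translating the alcove amounts to shifting $\la$. We then show that,
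modulo exact forms, the integrands of adjacent alcoves are related by the
operator of the wall between them. The reason is that the recursion defining
this operator is what one gets by integrating by parts along the dilations of
subsets of the integration variables.

Several ingredients are taken from earlier work. The recursion just mentioned
is the equation of \cite{ABRR}, and our wall operators are modeled on the
operator $Q^\dagger$ of \cite{EV1}, Section 6. The idea of replacing reflections
by such operators for subalgebras attached to walls is due to A.~Okounkov and
A.~Smirnov \cite{OS}, who treat quantum loop algebras of quivers. T.~Zhu
\cite{Zh} recently extended their construction to quantum loop groups of
arbitrary shuffle type. Theorem \ref{compat} is a $q=1$ counterpart of these
results, with an independent elementary proof. The existence of shift
operators for many KZ connections, including Kac-Moody ones, is proved in
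\cite{EV2} by a monodromy argument, which does not give a formula.

Apart from \cite{MV}, the results closest to Theorem \ref{main} are those of
\cite{FMTV} and \cite{AO}. The paper \cite{FMTV} proves its analog for
Kac-Moody algebras in the rational limit, where the dynamical equations are
differential. The paper \cite{AO} uses quasimaps to Nakajima varieties to
solve the qKZ and dynamical $q$-difference equations by Mellin-Barnes
integrals. It concerns tensor products of fundamental evaluation modules for
quivers, so it covers neither non-simply-laced algebras nor arbitrary highest
weights. We work at $q=1$ throughout and add nothing to the quantum part of
\cite{EV1}. We also do not discuss when the integrals span the space of all
solutions.

The paper is arranged in the following way.

Section 2 fixes notation and recalls the KZ equations and the hypergeometric
integrals.

Section 3 attaches an operator $B_L(\la)$ to each subgroup $L$ of the root
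lattice, and characterizes it by an intertwining property.

Section 4 builds the dynamical difference equations from these operators, and
compares them with those of \cite{TV,EV1}.

Section 5 introduces the weight function of an alcove.

Section 6 contains the wall-crossing formula for weight functions and the
main theorem.

Section 7 gives the two applications.

\section{Preliminaries}

\subsection{Kac-Moody algebras}

Let $\h$ be a finite dimensional complex vector space with a nondegenerate
symmetric form, which we use to identify $\h^*$ with $\h$. Let
$\al_1,\dots,\al_r\in\h$ be linearly independent. Consider the Lie algebra
generated by $\h$ and $e_i,f_i$, $i=1,\dots,r$, with relations
$$
[h,h']=0,\quad [h,e_i]=(\al_i,h)e_i,\quad [h,f_i]=-(\al_i,h)f_i,\quad
[e_i,f_j]=\delta_{ij}\al_i .
$$
Let $\g=\n_-\oplus\h\oplus\n_+$ be its quotient by the largest ideal which
meets $\h$ trivially. All symmetrizable Kac-Moody algebras arise in this way,
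but we impose no conditions on the numbers $(\al_i,\al_j)$.

By \cite{K}, Theorem 2.2, the form extends to a nondegenerate invariant
symmetric form on $\g$, and $[x,y]=(x,y)\al$ for $x\in\g_\al$,
$y\in\g_{-\al}$. The form is preserved by the anti-involution $\tau$ which
fixes $\h$ and exchanges $e_i$ with $f_i$. We extend the $e_i$ and $f_i$ to
dual bases $\{e_p\}$, $\{f_p\}$ of $\n_+$, $\n_-$ consisting of root vectors,
and write $\al_p$ for the weight of $e_p$.

Let $Q=\bigoplus\Z\al_i$ and $Q_+=\bigoplus\Z_{\ge0}\al_i$. We write
$\gamma>0$ if $\gamma\in Q_+\setminus\{0\}$, and $\hgt\gamma$ for the sum of the
coordinates of $\gamma$. Choose $\om_i\in\h$ with $(\al_i,\om_j)=\delta_{ij}$,
and put $P^\vee=\bigoplus\Z\om_i$, $\fa=\bigoplus\RR\om_i$.

A subgroup $L\subset Q$ determines the subalgebra
$\fl=\fl_-\oplus\h\oplus\fl_+$ spanned by $\h$ and the root spaces $\g_\al$,
$\al\in L$. We put $\PP_L=\{p:\al_p\in L\}$.

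\subsection{Modules and Casimir tensors}\label{cas}

All $\g$-modules will belong to category $\OO$. We say that a weight space
$V[\nu]$ has {\bf depth} $\le\ell$ if $V[\nu+\gamma]=0$ for all $\gamma>0$ with
$\hgt\gamma>\ell$. Every weight space has finite depth. The Verma module
$M_\eta$, with generator $v_\eta$, is irreducible for $\eta$ outside a
countable union of hyperplanes \cite{KK}.

Let $\Om_\al\in\g_\al\otimes\g_{-\al}$ be the canonical element, and let
$\Om^0$ be one half of the canonical element of $\h\otimes\h$. Put
$$
\Om_L^+=\Om^0+\sum_{p\in\PP_L}e_p\otimes f_p,\qquad
\Om_L^-=\Om^0+\sum_{p\in\PP_L}f_p\otimes e_p,\qquad
\Om_L=\Om_L^++\Om_L^- .
$$
For $L=Q$ we omit the subscript. For a coset $c\ne L$ in $Q/L$, let
$\Om_c=\sum_{\al\in c}\Om_\al$. On a weight space of depth $\le\ell$ in a
tensor product, $\Om_\al$ acts by zero in any two factors if
$|\hgt\al|>\ell$. So all these sums define operators.

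We will use two properties of them. First, $\Om_c$ commutes with the diagonal
action of $\fl$ for every coset $c$, including $c=L$. Second, $\Om_L^-$
satisfies the classical Yang-Baxter equation
\begin{equation}\label{cybe}
[\Om_L^{-(01)},\Om_L^{-(02)}]+[\Om_L^{-(01)},\Om_L^{-(12)}]
+[\Om_L^{-(02)},\Om_L^{-(12)}]=0 ,
\end{equation}
where superscripts in parentheses label tensor factors. For $L=Q$ these are
standard consequences of the invariance of the form. The general case follows
by retaining the terms whose weights lie in prescribed cosets of $L$.

\subsection{The trigonometric KZ equations}

We use the conventions of \cite{TV}. Let $V=V_1\otimes\dots\otimes V_N$,
$\la\in\h$, $\ka\in\C$, and let $z_1,\dots,z_N\in\C^*$ be distinct. The KZ
operators are
$$
\nabla_j(\la)=\ka z_j\frac{\partial}{\partial z_j}-\la^{(j)}
-\sum_{k\ne j}\rr(z_j/z_k)^{(jk)},\qquad
\rr(u)=\frac{u\,\Om^++\Om^-}{u-1}.
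$$
We fix branches of $\log z_j$, and put $z^h=\prod_jz_j^{h^{(j)}}$ for $h\in\h$.

\subsection{Hypergeometric integrals}\label{hyp}

Suppose that each $V_j$ is generated by a highest weight vector $v_j$ of
weight $\La_j$. Let $\beta_1,\dots,\beta_m$ be simple roots, not necessarily
distinct, and put $\ff_a=f_i$ if $\beta_a=\al_i$. For
$I\subset[m]=\{1,\dots,m\}$ let $\beta_I=\sum_{a\in I}\beta_a$. Let
$\nu=\sum_j\La_j-\beta_{[m]}$. Then $V[\nu]$ has depth $\le m$.

Introduce variables $t_1,\dots,t_m$. Let $\zeta,\zeta'$ run over all the
variables $z_j,t_a$, and put $\mu_{z_j}=\La_j$, $\mu_{t_a}=-\beta_a$. The
{\bf master function} is
$$
\Phi=\prod_{\{\zeta,\zeta'\}}(\zeta-\zeta')^{(\mu_\zeta,\mu_{\zeta'})}
\prod_\zeta\zeta^{(\mu_\zeta,\ \la-\nu/2+\mu_\zeta/2)} ,
$$
the first product being over unordered pairs of distinct variables. For any
set $\mathcal S$ of variables, direct differentiation gives
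\begin{equation}\label{euler}
\sum_{\zeta\in\mathcal S}\zeta\frac{\partial\log\Phi}{\partial\zeta}
=\sum_{\zeta\in\mathcal S}(\la,\mu_\zeta)
+\sum_{\zeta\in\mathcal S,\ \zeta'\notin\mathcal S}
(\mu_\zeta,\mu_{\zeta'})\,\chi(\zeta,\zeta'),\qquad
\chi(\zeta,\zeta')=\frac{\zeta+\zeta'}{2(\zeta-\zeta')}.
\end{equation}

The {\bf weight function} is the $V[\nu]$-valued rational function
\begin{equation}\label{wf}
w=\sum_{I_1\sqcup\dots\sqcup I_N=[m]}
g_{I_1}(z_1)v_1\otimes\dots\otimes g_{I_N}(z_N)v_N ,
\end{equation}
where $g_\emptyset=1$ and
$$
g_I(u)=\sum\frac{t_{a_1}}{t_{a_1}-t_{a_2}}\,\frac{t_{a_2}}{t_{a_2}-t_{a_3}}
\cdots\frac{t_{a_k}}{t_{a_k}-u}\ \ff_{a_1}\cdots\ff_{a_k},
$$
the sum being over all orderings $(a_1,\dots,a_k)$ of $I$.

Let $\ka\ne0$. Let $\Sigma=\Sigma(z)$ be a horizontal family of twisted
$m$-cycles for $\Phi^{1/\ka}$ in the complement of the hyperplanes $t_a=0$,
$t_a=z_j$, $t_a=t_b$ in $\C^m$. The corresponding {\bf hypergeometric
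integral} is
$$
\Psi_\Sigma(z,\la)=\int_{\Sigma}\Phi^{1/\ka}\,w\
\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_m}{t_m}.
$$
These are the integrals of \cite{SV}, in the trigonometric normalization of
\cite{MV}. For $\om\in P^\vee$, the shift $\la\to\la+\ka\om$ multiplies
$\Phi^{1/\ka}$ by
$$
\Theta_\om=\prod_jz_j^{(\La_j,\om)}\prod_at_a^{-(\beta_a,\om)},
$$
which is single valued in $t$. Hence the same $\Sigma$ defines
$\Psi_\Sigma(z,\la+\ka\om)$ for all $\om\in P^\vee$.

\section{The operators $B_L(\la)$}

\subsection{The definition}

For $\gamma\in Q_+$ let
$$
d_\gamma(\la,\nu)=\bigl(\la-\tfrac12\nu-\tfrac12\gamma,\ \gamma\bigr).
$$
Let $L\subset Q$ be a subgroup and $V$ a module. Define an operator on
$V[\nu]$, rational in $\la$, by
\begin{equation}\label{B}
B_L(\la)=\sum_{k\ge0}\ \sum_{p_1,\dots,p_k\in\PP_L}
\frac{f_{p_1}\cdots f_{p_k}\,e_{p_k}\cdots e_{p_1}}
{d_{\gamma_1}(\la,\nu)\cdots d_{\gamma_k}(\la,\nu)},\qquad
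\gamma_i=\al_{p_1}+\dots+\al_{p_i}.
\end{equation}
The sum is finite. In depth $\le\ell$ it depends only on the set of positive
roots in $L$ of height $\le\ell$.

Let $U=U(\fl_-)$, with counit $\varepsilon$ and antipode $S$. We make $U$ a
module over $\h\oplus\fl_-$, in which $\h$ acts by commutators and $\fl_-$ by
left multiplication. On the finite dimensional space
$(U\otimes V)[\nu]=\bigoplus_\gamma U[-\gamma]\otimes V[\nu+\gamma]$ consider
the operator
$$
H_L(\la)=\Om_L^--\la\otimes1 .
$$
Define $\pi:U\otimes V\to V$ by $\pi(x\otimes v)=S(x)v$.

\begin{lemma}\label{abrr}
Suppose that $d_\gamma(\la,\nu)\ne0$ for all $\gamma>0$ in $L$ with
$V[\nu+\gamma]\ne0$. Then $\varepsilon\otimes1$ maps $\ker H_L(\la)$
isomorphically onto $V[\nu]$. The inverse map is
\begin{equation}\label{J}
Jv=\sum_{k\ge0}\ \sum_{p_1,\dots,p_k\in\PP_L}(-1)^k\,
\frac{f_{p_k}\cdots f_{p_1}\otimes e_{p_k}\cdots e_{p_1}v}
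{d_{\gamma_1}\cdots d_{\gamma_k}},
\end{equation}
and $\pi J=B_L(\la)$.
\end{lemma}

\begin{proof}
The operator $\Om^0-\la\otimes1$ acts on $U[-\gamma]\otimes V[\nu+\gamma]$ by
$d_\gamma$. So for $X=\sum X_\gamma$ the equation $H_L(\la)X=0$ leaves $X_0$
free, and for $\gamma>0$ reads
$d_\gamma X_\gamma=-\sum_{p\in\PP_L}(f_p\otimes e_p)X_{\gamma-\al_p}$.
Iterating gives (\ref{J}), and applying $\pi$ gives (\ref{B}).
\end{proof}

{\bf Remark.} This recursion is the equation of \cite{ABRR} for $\fl$. For
$L=Q$, the operator $B_L(\la)$ is the operator $Q^\dagger(\la-\rho+\nu/2)$ of
\cite{EV1} at $q=1$. Formula (\ref{B}) does not require $\fl$ to have a Weyl
vector.

\subsection{The intertwining property}

For simple $\g$ and $L=Q$, the next proposition is contained in \cite{TV},
formula (2).

\begin{proposition}\label{inter}
On any tensor product $V_1\otimes V_2$, the operator $X=B_L$ satisfies
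\begin{equation}\label{int}
X(\la)\,(\la^{(2)}+\Om_L^-)=(\la^{(2)}+\Om_L^+)\,X(\la).
\end{equation}
\end{proposition}

\begin{proof}
We may take $\la$ generic. Label the factors of $U\otimes V_1\otimes V_2$ by
$0,1,2$. By (\ref{cybe}) and the zero weight property of $\Om_L^-$, the
operator
$$
H'=\la^{(2)}+\Om_L^{-(02)}+\Om_L^{-(12)}
$$
commutes with $H_L(\la)=\Om_L^{-(01)}+\Om_L^{-(02)}-\la^{(0)}$. Also,
$(\varepsilon\otimes1)H'=(\la^{(2)}+\Om_L^-)(\varepsilon\otimes1)$. By Lemma
\ref{abrr} it follows that $J(\la^{(2)}+\Om_L^-)=H'J$.

Let $x\in U[-\gamma]$ and $v\in V_1\otimes V_2$. Since $S(f_px)$ acts as
$-S(x)(f_p^{(1)}+f_p^{(2)})$, the terms containing $f_p^{(1)}e_p^{(2)}$ cancel
in $\pi H'(x\otimes v)$, and we get
$$
\pi H'(x\otimes v)=S(x)\,\Xi_\gamma v,\qquad
\Xi_\gamma=(\la-\tfrac12\gamma)^{(2)}+\Om^0-\sum_{p\in\PP_L}(f_pe_p)^{(2)} .
$$
Therefore, with $\gamma_0=0$,
\begin{equation}\label{sym}
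B_L(\la)(\la^{(2)}+\Om_L^-)=\pi H'J=
\sum_{k\ge0}\ \sum_{p_1,\dots,p_k\in\PP_L}
\frac{f_{p_1}\cdots f_{p_k}\,\Xi_{\gamma_k}\,e_{p_k}\cdots e_{p_1}}
{d_{\gamma_1}\cdots d_{\gamma_k}}.
\end{equation}

Now write (\ref{sym}) for the restricted duals of $V_1,V_2$, on which
$y\in\g$ acts by the transpose of $\tau(y)$, and transpose the result. The
sets $\{\tau(f_p)\}$, $\{\tau(e_p)\}$, $p\in\PP_L$, are again dual bases of
$\fl_+$, $\fl_-$, with the same weights. Hence this operation preserves
$B_L(\la)$, each $\Xi_\gamma$, and the right hand side of (\ref{sym}), while it
turns $\Om_L^-$ into $\Om_L^+$. Thus the right hand side of (\ref{sym}) also
equals $(\la^{(2)}+\Om_L^+)B_L(\la)$.
\end{proof}

\subsection{Uniqueness}

By an {\bf $L$-series} we mean an expression
$$
X=1+\sum_{\gamma>0}X_\gamma(\la,\nu),\qquad
X_\gamma\in U(\fl_-)[-\gamma]\cdot U(\fl_+)[\gamma],
$$
with coefficients in the ring generated by the polynomials in $\la,\nu$ and
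the functions $d_\beta^{-1}$, $\beta>0$. It defines an operator $X(\la)$ on
every weight space $V[\nu]$. If $L'\subset L$ then $B_{L'}$ is an $L$-series.
A product of $L$-series is again an $L$-series: one reorders it by the PBW
theorem and replaces elements of $\h$ by their eigenvalues.

\begin{lemma}\label{uniq}
If two $L$-series satisfy (\ref{int}) on all weight spaces of depth $\le\ell$
in all products $V_1\otimes V_2$, then their terms with $\hgt\gamma\le\ell$
coincide.
\end{lemma}

\begin{proof}
Let $Z$ be the difference of the two series. Suppose that $Z_\gamma\ne0$,
where $\hgt\gamma\le\ell$ and $\hgt\gamma$ is minimal. Take
$V=M_\eta\otimes M_0$ and $\nu=\eta-\gamma$, with $(\la,\eta)$ generic. Then
$V[\nu]$ has depth $\le\ell$, and $Z$ acts on it as $Z_\gamma$. So $Z(V[\nu])$
lies in $U[-\gamma](v_\eta\otimes v_0)$. It is nonzero, because
$v_\eta\otimes v_0$ generates a copy of the irreducible module $M_\eta$, and no
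nonzero element of $U(\n_+)[\gamma]$ annihilates $M_\eta[\eta-\gamma]$.

By (\ref{int}), the space $Z(V[\nu])$ is stable under $\la^{(2)}+\Om_L^+$. Hence
it contains an eigenvector
$$
y=F(v_\eta\otimes v_0)=Fv_\eta\otimes v_0+\dots+v_\eta\otimes Fv_0,\qquad
0\ne F\in U[-\gamma].
$$
The component in $M_\eta\otimes v_0$ shows that the eigenvalue is $0$. Since
$\Om_Ly=F\,\Om_L(v_\eta\otimes v_0)=0$, we obtain $(\la^{(2)}-\Om_L^-)y=0$.
The component of this equation in $v_\eta\otimes M_0$ gives
$(\la-\eta/2,\gamma)=0$, contrary to genericity.
\end{proof}

\section{The main construction: the dynamical difference equations}

In this section $V=V_1\otimes\dots\otimes V_N$ with arbitrary $V_j\in\OO$. We
fix $\ell$, and all operator identities are understood on weight spaces of
depth $\le\ell$, as identities of rational functions of $\la$.

\subsection{Walls and alcoves}

A {\bf wall} is a hyperplane $[\beta,n]=\{s\in\fa:(\beta,s)=n\}$, where
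$\beta>0$, $\hgt\beta\le\ell$ and $n\in\Z$. We always normalize the pair
$\beta,n$ to be indivisible in $Q\oplus\Z$; it is then determined by the wall.
The positive side of the wall is $(\beta,s)>n$. The walls form a locally
finite arrangement, invariant under translations by $P^\vee$. Its open regions
are called {\bf alcoves}. A {\bf gallery} is a sequence of alcoves in which
neighbors share a face of codimension one.

For $s\in\fa$, let $C^\pm(s)$ be the alcove containing
$s\pm x(\om_1+\dots+\om_r)$ for small $x>0$. Let $C_0=C^-(0)$, and
$L_s=\{\gamma\in Q:(\gamma,s)\in\Z\}$. For an $L_s$-series $X$ put
$$
X^s(z,\la)=z^{-s}X(\la+\ka s)z^s .
$$
Define
$$
W_s=(B_{L_s})^s,\qquad\quad
W_{[\beta,n]}=(B_{\Z\beta})^s\quad\text{for } s\in[\beta,n].
$$
By (\ref{B}), the {\bf wall operator} $W_{[\beta,n]}$ depends on $s$ only
through $(\beta,s)=n$. It is a Laurent polynomial in $z$. It tends to $1$ as
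$(\la,\beta)\to\infty$, so it is generically invertible. If $[\beta,n]$ is the
only wall through $s$, then $L_s$ and $\Z\beta$ contain the same $\gamma>0$ of
height $\le\ell$, and hence
\begin{equation}\label{facet}
W_s=W_{[\beta,n]} .
\end{equation}

\subsection{The KZ operators of an alcove}

For an alcove $C$, choose $s\in C$ and put
$$
\rr_C(u)=\frac{u+1}{u-1}\,\Om^0+\sum_{|\hgt\al|\le\ell}
\frac{u^{-\lfloor(\al,s)\rfloor}}{u-1}\,\Om_\al .
$$
This does not depend on $s$. Define $\nabla_j^C(\la)$ as $\nabla_j(\la)$, with
$\rr_C$ in place of $\rr$. It is immediate that
\begin{equation}\label{transl}
\nabla_j^{C_0}(\la)=\nabla_j(\la),\qquad
\nabla_j^{C+\om}(\la)=z^{-\om}\,\nabla_j^C(\la+\ka\om)\,z^\om,\quad
\om\in P^\vee .
\end{equation}

\begin{lemma}\label{gauge}
Let $s\in\fa$ and $L=L_s$. An $L$-series $X$ satisfies (\ref{int}) for all
$V_1,V_2$ if and only if
$X^s\,\nabla_j^{C^-(s)}=\nabla_j^{C^+(s)}X^s$ for all $N$, $j$ and
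$V_1,\dots,V_N$.
\end{lemma}

\begin{proof}
For $c\in Q/L$, let $\{c\}\in[0,1)$ be the common fractional part of the
numbers $(\gamma,s)$, $\gamma\in c$. Conjugation by $z^s$ multiplies
$\Om_\al^{(jk)}$ by $(z_j/z_k)^{(\al,s)}$. After this conjugation, the exponent
of $u=z_j/z_k$ attached to $\Om_\al$ in $\rr_{C^\pm(s)}$ is $\{c\}$ if
$\al\in c\ne L$. If $\al\in L$, it is $0$ for $\pm\al>0$ and $1$ for
$\mp\al>0$. Hence
$$
z^s\,\nabla_j^{C^\pm(s)}(\la)\,z^{-s}=
\biggl(\ka z_j\frac{\partial}{\partial z_j}
-\sum_{k\ne j}\sum_{c\in Q/L}\frac{(z_j/z_k)^{\{c\}}}{z_j/z_k-1}\,
\Om_c^{(jk)}\biggr)
-\biggl((\la+\ka s)^{(j)}+\sum_{k\ne j}\Om_L^{\pm(kj)}\biggr).
$$
On a weight space, $X(\la+\ka s)$ acts as an element of $U(\fl)$ independent of
$z$, so it commutes with the first bracket. The required relation for the
second bracket is (\ref{int}), with parameter $\la+\ka s$, for the modules
$\bigotimes_{k\ne j}V_k$ and $V_j$.
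\end{proof}

To a gallery we assign the product of the operators $W_{[\beta,n]}^{\pm1}$ over
the walls it crosses, with the first crossing on the right. The exponent is
$+1$ if the gallery passes to the positive side of the wall, and $-1$
otherwise.

\begin{proposition}\label{gallery}
(i) The product along a gallery from $C$ to $C'$ intertwines $\nabla_j^C$ with
$\nabla_j^{C'}$.

(ii) Suppose that a gallery from $C^-(s)$ to $C^+(s)$ crosses only walls
through $s$, all in the positive direction. Then its product is $W_s$.

(iii) The product along a gallery from $C$ to $C'$ depends only on $C$ and
$C'$.
\end{proposition}

\begin{proof}
Adjacent alcoves are of the form $C^\pm(s)$, where $s$ lies on exactly one
wall. So (i) follows from (\ref{facet}), Proposition \ref{inter} and Lemma
\ref{gauge}.

In (ii), the product is $X^s$, where $X$ is a product of series $B_{\Z\beta}$
with $\beta\in L_s$. Thus $X$ is an $L_s$-series. By (i) and Lemma
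\ref{gauge}, it satisfies (\ref{int}) in depth $\le\ell$. By Lemma \ref{uniq},
it acts there as $B_{L_s}$.

Let us prove (iii). The space $\fa$ is simply connected, and a generic
homotopy of paths avoids the faces of codimension $\ge3$. So it suffices to
show that the product is $1$ for a gallery going once around a face of
codimension two. Let $s$ be an interior point of this face. The alcoves
$C^-(s)$ and $C^+(s)$ lie respectively on the negative and the positive side of
every wall through $s$. They therefore cut the loop into two galleries of the
kind considered in (ii), and both have product $W_s$.
\end{proof}

We denote the product in (iii) by $T_{C',C}(z,\la)$.

{\bf Remark.} For $s=0$, part (ii) factors $B_Q(\la)$ into the operators
$B_{\Z\beta}(\la)$, one for each ray containing a positive root, real or
imaginary. At $q=1$, this extends the formula $Q^\dagger=B^+_{w_0}$ of
\cite{EV1}, Section 6, to algebras whose Weyl group has no longest element.
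For extremal projectors of finite dimensional and affine algebras, such
factorizations go back to \cite{AST,To}.

\subsection{The dynamical difference equations}

\

{\bf Main definition.} For $\om\in P^\vee$ let
$K_\om(z,\la)=z^\om\,T_{C_0+\om,C_0}(z,\la)$. The {\bf dynamical difference
equations} for $\g$ are
$$
\varphi(z,\la+\ka\om_i)=K_{\om_i}(z,\la)\,\varphi(z,\la),\qquad i=1,\dots,r .
$$

If $\ell$ is increased, the operators of the new walls act as $1$ in depth
$\le\ell$. So $K_\om$ does not depend on $\ell$, and is defined on all of $V$.

\begin{thm}\label{compat}
Let $V_1,\dots,V_N\in\OO$, $\ka\in\C$, and $\om,\om'\in P^\vee$.

(i) One has $K_{\om'}(z,\la+\ka\om)K_\om(z,\la)=K_{\om+\om'}(z,\la)$. In
particular, the dynamical difference equations are consistent.

(ii) They commute with the KZ equations:
$\nabla_j(\la+\ka\om)K_\om(z,\la)=K_\om(z,\la)\nabla_j(\la)$.
\end{thm}

\begin{proof}
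By definition, $W_{[\beta,n]+\om}(z,\la)=z^{-\om}W_{[\beta,n]}(z,\la+\ka\om)z^\om$.
So the left hand side of (i) equals
$$
z^{\om+\om'}\,T_{C_0+\om+\om',C_0+\om}(z,\la)\,T_{C_0+\om,C_0}(z,\la),
$$
which is $K_{\om+\om'}$ by Proposition \ref{gallery}(iii). By (\ref{transl})
and Proposition \ref{gallery}(i), the left hand side of (ii) equals
$z^\om\nabla_j^{C_0+\om}(\la)T_{C_0+\om,C_0}=z^\om T_{C_0+\om,C_0}\nabla_j(\la)$.
\end{proof}

\subsection{The finite dimensional and affine cases}\label{finite}

Let $\g$ be simple and finite dimensional. Its roots are indivisible in $Q$,
so $W_{[\beta,n]}=1$ unless $\beta$ is a root. For a positive root $\beta$, take
$e\in\g_\beta$, $f\in\g_{-\beta}$ with $[e,f]=\beta^\vee=2\beta/(\beta,\beta)$.
Then (\ref{B}) becomes
$$
B_{\Z\beta}(\la)=\sum_{k\ge0}\frac{f^ke^k}{k!}\prod_{i=1}^k
\frac1{(\la-\nu/2,\beta^\vee)-i},
$$
which is the operator $\mathbb B^\beta_V(\la)$ of \cite{TV}. The walls of this
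kind between $C_0$ and $C_0+\om_i$ are the $[\beta,n]$ with
$0\le n<(\beta,\om_i)$ (we take $\ell$ large). The map $s\to-s$ takes
$[\beta,n]$ to the mirror of the affine root $\beta+n\delta$, and takes $C_0$
into the fundamental alcove. So the order in which a shortest gallery crosses
these walls is given by a reduced decomposition of the translation by $\om_i$
in the extended affine Weyl group. Hence $K_{\om_i}$ is, factor by factor, the
operator of \cite{TV}, equation (16). By \cite{EV1}, Section 9.3, this is also
the operator of \cite{EV1} at $q=1$, after the substitution
$(z_j,\la,\ka)\to(z_j^{-1},-\la,-\ka)$.

{\bf Example.} Let $\g$ be untwisted affine, with minimal positive imaginary
root $\delta$. Let $L=\Z k\delta$, and suppose that $c=(\nu,\delta)\ne0$. Then
$\fl_\pm$ generate a Heisenberg algebra, and $d_\gamma$ is additive in
$\gamma\in L$. So (\ref{B}) is the normally ordered exponential of
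$\sum_{p\in\PP_L}f_pe_p/d_{\al_p}$, that is,
$$
B_L(\la)=\left(\frac{(\la,\delta)+c/2}{(\la,\delta)-c/2}\right)^{\mathcal N},
\qquad \mathcal N=\sum_{p\in\PP_L}\frac{f_pe_p}{(\al_p,\nu)} ,
$$
where $\mathcal N$ counts the oscillators. Thus, as $\ell$ grows, nontrivial
walls appear at every rational value of $(\delta,s)$.

\section{The weight function of an alcove}

From now on we are in the setting of Section \ref{hyp}, and $\ell=m$.

\subsection{The definition}

For $s\in\fa$ write $s_I=(\beta_I,s)$. Define rational functions $g_I^s(u)$
with values in $U(\n_-)[-\beta_I]$ by $g^s_\emptyset=1$ and
\begin{equation}\label{rec}
g_I^s(u)=\sum_{a\in I}\Bigl(\frac u{t_a}\Bigr)^{\lceil s_I\rceil}
\phi_a(u)\ g^s_{I\setminus a}(t_a)\,\ff_a,\qquad
\phi_a(u)=\frac{t_a}{t_a-u}.
\end{equation}
The function $g_I^s$ depends only on $u$ and $t_a$, $a\in I$, and is
homogeneous of degree zero in these variables. The integers $\lceil s_I\rceil$
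are constant on alcoves, and take the same values at $s$ as on $C^-(s)$.

For an alcove $C$, define $w^C$ by formula (\ref{wf}) with $g_I$ replaced by
$g_I^s$, $s\in C$. Since $g_I^0=g_I$, we have $w^{C_0}=w$. For $\om\in P^\vee$,
induction on $|I|$ gives
$g_I^{s+\om}(u)=g_I^s(u)\prod_{a\in I}(u/t_a)^{(\beta_a,\om)}$. Hence
\begin{equation}\label{shift}
z^\om w^{C_0+\om}=\Theta_\om\,w .
\end{equation}

{\bf Remark.} The dependence on $s$ imitates the slope conditions for stable
envelopes and shuffle algebras (see \cite{OS,Zh}). Comultiplication properties
such as the one in Lemma \ref{rh} below are a familiar feature of weight
functions (see \cite{EKP}).

\subsection{The generating function}

Fix $s\in\fa$ and distinct $t_a\in\C^*$. Let
$R=\C[\ep_1,\dots,\ep_m]/(\ep_1^2,\dots,\ep_m^2)$ and
$\ep^I=\prod_{a\in I}\ep_a$. All linear operations, including tensor products,
are extended $R$-linearly. Put
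$$
g(u)=\sum_I\ep^Ig_I^s(u),\qquad \theta_a(u)=1+\ep_a\phi_a(u)\ff_a .
$$

Let $y(u)$ be a rational function with values in a finite dimensional subspace
of $U(\g)\otimes R$. Let $\widehat y(u)=u^sy(u)u^{-s}$ be the result of
multiplying its component of weight $\gamma$ by $u^{(\gamma,s)}$, for all
$\gamma$. We call $y$ {\bf small} if $\widehat y$ is bounded as $u\to0$ and
tends to $0$ as $u\to\infty$. A nonzero Laurent polynomial is never small.
Therefore, \emph{a small function is determined by its polar parts in $\C^*$}.
Note that the scalar functions $\phi_a$ are small.

\begin{lemma}\label{rh}
(i) Among rational functions of the form $1+\sum_{I\ne\emptyset}\ep^Iy_I(u)$,
with $y_I$ of weight $-\beta_I$, the function $g$ is characterized by the
following properties:

\noindent\hspace{2em}(a) its only poles in $\C^*$ are the $t_a$, and
$h_a=g\,\theta_a^{-1}$ is regular at $t_a$;

\noindent\hspace{2em}(b) $g-1$ is small.

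(ii) The function $g$ is grouplike: $\Delta(g)=g\otimes g$.
\end{lemma}

\begin{proof}
Condition (a) says that the poles of $y_I$ in $\C^*$ are among the $t_a$,
$a\in I$, with polar parts $\phi_a(u)\,y_{I\setminus a}(t_a)\ff_a$. Condition
(b) says that $u^{-\lceil s_I\rceil}y_I$ is regular at $0$ and vanishes at
$\infty$. By partial fractions, together they are equivalent to (\ref{rec}).
This proves (i).

The same argument applies in $U(\n_-)\otimes U(\n_-)$, with $\Delta(\ff_a)$ in
place of $\ff_a$. Since $\ep_a^2=0$, we have
$\Delta(\theta_a)=\theta_a\otimes\theta_a$. So $\Delta(g)$ and $g\otimes g$ both
satisfy (a) and (b), and hence coincide.
\end{proof}

By (ii), $\log g$ is primitive, so it takes values in $\n_-\otimes R$. In
particular, conjugation by $g$ or by $h_a$ preserves $\g\otimes R$ and its
invariant form. By (b), multiplication by $g^{\pm1}$ preserves smallness, and
there exists a limit
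$$
\psi=\sum_I\ep^I\psi_I=\lim_{u\to0}\widehat g(u).
$$

\begin{lemma}\label{psi}
Let $L=L_s$.

(i) The element $\psi$ is grouplike, and $\log\psi\in\fl_-\otimes R$. The
coefficient $\psi_I$ is a rational function of $t_a$, $a\in I$, homogeneous of
degree $-s_I$, and regular when these variables are distinct and nonzero.

(ii) For $s'\in C^+(s)$ one has
$\sum_I\ep^Ig_I^{s'}(u)=u^{-s}\psi^{-1}u^s\cdot g(u)$.
\end{lemma}

\begin{proof}
Let $I\ne\emptyset$. By (\ref{rec}),
$\psi_I=\sum_{a\in I}t_a^{-s_I}g^s_{I\setminus a}(t_a)\ff_a$ if $s_I\in\Z$, and
$\psi_I=0$ otherwise. As a limit of grouplike elements, $\psi$ is grouplike.
So $\log\psi$ lies in $\n_-\otimes R$, and all its weights are in $L$. This
proves (i).

Let $g^+$ be the right hand side in (ii). The factor $u^{-s}\psi^{-1}u^s$ is a
Laurent polynomial, so $g^+$ satisfies (a). Further,
$u^sg^+u^{-s}=\psi^{-1}\widehat g$ tends to $1$ at $0$ and is bounded at
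$\infty$. Thus for $I\ne\emptyset$ the function
$u^{-\lfloor s_I\rfloor-1}g_I^+$ is regular at $0$ and vanishes at $\infty$.
Since $\lceil s'_I\rceil=\lfloor s_I\rfloor+1$, this is condition (b) for $s'$,
and Lemma \ref{rh} applies.
\end{proof}

\subsection{The action of $\g$}

Let $D_a=\ep_a\,\partial/\partial\ep_a$. This derivation of $R$ fixes $\ep^I$
if $a\in I$, and kills it otherwise. Note that $\ep_aD_a=0$. Put
$$
F_a=\ep_a\,h_a(t_a)\,\ff_a\,h_a(t_a)^{-1},\qquad Y_a(u)=(D_ag)\,g^{-1}.
$$
Both take values in $\n_-\otimes R$, and $Y_a$ is small. For $b\ne a$ we have
$Y_a=(D_ah_b)h_b^{-1}$, which is regular at $t_b$. We also have
$Y_a=(D_ah_a)h_a^{-1}+\ep_a\phi_a\,h_a\ff_ah_a^{-1}$. Thus the only pole of $Y_a$
in $\C^*$ is $t_a$, and its polar part there is $\phi_aF_a$.

\begin{lemma}\label{act}
Let $x(u)$ be a rational function with values in $\g\otimes R$, regular at all
$t_a$. Let $A=g^{-1}xg=A_-+A_0+A_+$ be the triangular decomposition.

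(i) The polar part of $A_0$ at $t_a$ is $\phi_a\,c_a\,\beta_a$, where
$c_a=(x(t_a),F_a)\in\ep_aR$. In particular, one can define
$q_a=\bigl(\beta_a,A_0|_{\ep_a=0}\bigr)\big|_{u=t_a}\in R$.

(ii) Suppose that $A_-$ is small, and has no poles in $\C^*$ other than the
$t_a$. Then for any highest weight vector $v$ of weight $\La$,
$$
x(u)\,g(u)v=\Bigl((\La,A_0(u))-\sum_aq_aD_a\Bigr)\,g(u)v .
$$
\end{lemma}

\begin{proof}
Fix $a$. The function $A'=h_a^{-1}xh_a$ is regular at $t_a$, and
$$
A=\theta_a^{-1}A'\theta_a=A'+\ep_a\phi_a\,[A',\ff_a].
$$
Since $\beta_a$ is a simple root, $[A'_+,\ff_a]$ has no component in $\n_-$, and
its component in $\h$ is $(A',\ff_a)\beta_a$. Therefore
$$
A_0=A'_0+\ep_a\phi_a\,(A',\ff_a)\,\beta_a,\qquad
A_-=\theta_a^{-1}A'_-\theta_a-\ep_a\phi_a\,(\beta_a,A'_0)\,\ff_a .
$$
The first formula and the invariance of the form give (i). The second one gives
$$
gA_-g^{-1}=h_aA'_-h_a^{-1}-\ep_a\phi_a\,(\beta_a,A'_0)\,h_a\ff_ah_a^{-1}.
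$$
Since $A'_0$ and $A_0$ agree modulo $\ep_a$, the polar part of this function at
$t_a$ is $-\phi_aq_aF_a$. So under the assumptions of (ii), the function
$gA_-g^{-1}+\sum_aq_aY_a$ is small and has no poles in $\C^*$. It therefore
vanishes, that is, $gA_-=-\sum_aq_aD_ag$. It remains to note that
$xgv=gAv=(\La,A_0)\,gv+gA_-v$.
\end{proof}

\section{Hypergeometric solutions}

For fixed $z$, let $\mathcal F$ be the ring of rational functions of $t$ which
are regular outside the hyperplanes $t_a=0$, $t_a=z_j$, $t_a=t_b$. It is
preserved by the operators
$$
\LL_a=\ka\,t_a\frac{\partial}{\partial t_a}
+t_a\frac{\partial\log\Phi}{\partial t_a}.
$$
For vector valued functions with coefficients in $\mathcal F$, the sign
$\equiv$ will mean equality modulo $\sum_a\LL_a\mathcal F$. If $\ka\ne0$ and
$y\equiv0$, then the form $\Phi^{1/\ka}y\,\bigwedge_adt_a/t_a$ is exact, so its
integral over any twisted cycle vanishes.

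We call $\la$ {\bf nonresonant} if $d_{\beta_I}(\la,\nu)\notin\ka\Z$ for all
$I\ne\emptyset$. For such $\la$, all the operators $W_s$ are regular on
$V[\nu]$.

\subsection{The wall-crossing formula}

\begin{proposition}\label{cross}
Let $\ka\in\C$, and let $\la$ be nonresonant. Then for every $s\in\fa$,
$$
w^{C^+(s)}\equiv W_s(z,\la)\,w^{C^-(s)} .
$$
\end{proposition}

\begin{proof}
Let $L=L_s$, and let $g,\psi$ be as in Section 5. Put
$$
G=\sum_I\ep^IG_I=z^s\bigl(g(z_1)v_1\otimes\dots\otimes g(z_N)v_N\bigr).
$$
The coefficient $G_I$ does not depend on $t_a$ for $a\notin I$. Let $X$ be the
coefficient of $\ep^{[m]}$ in $\psi\otimes G$:
$$
X=\sum_IX_I,\qquad X_I=\psi_I\otimes G_{[m]\setminus I}.
$$
By Lemma \ref{psi}(i), $X$ lies in $(U\otimes V)[\nu]\otimes\mathcal F$. We will
show that $H_L(\la+\ka s)X\equiv0$.

\emph{Step 1: the action of $\fl_+$ on $G$.} For $p\in\PP_L$, apply Lemma
\ref{act} to $x(u)=u^{-(\al_p,s)}e_p$, and denote the resulting $c_b$ by
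$c_{b,p}$. The function $\widehat A=\widehat g^{\,-1}e_p\,\widehat g$ is bounded
at $0$ and tends to $e_p$ at $\infty$. So $A_-$ and $A_0$ are small. Their only
poles in $\C^*$ are the $t_b$. Hence part (ii) of the lemma applies, and
$A_0=\sum_b\phi_b\,c_{b,p}\,\beta_b$ by part (i). We have
$z^{-s}e_pz^s=\sum_jx(z_j)^{(j)}$, so the Leibniz rule for $D_a$ gives
\begin{equation}\label{eG}
e_pG=\sum_bc_{b,p}\Bigl(\sum_j(\beta_b,\La_j)\,\phi_b(z_j)
-\sum_{a\ne b}(\beta_b,\beta_a)\,\phi_b(t_a)\,D_a\Bigr)G .
\end{equation}
Here we did not need to set $\ep_a=0$ in $c_{b,p}$, because $\ep_aD_a=0$.

\emph{Step 2: the coefficients $c_{b,p}$.} The $R$-valued function
$(x(u),Y_b(u))=(e_p,\widehat Y_b(u))$ is small, and its only polar part in
$\C^*$ is $\phi_b\,c_{b,p}$. So it equals $\phi_b\,c_{b,p}$. Letting $u\to0$, we
get $c_{b,p}=(e_p,(D_b\psi)\psi^{-1})$. Since
$(D_b\psi)\psi^{-1}\in\fl_-\otimes R$, this means that
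\begin{equation}\label{cb}
\sum_{p\in\PP_L}c_{b,p}\,f_p\,\psi=D_b\psi .
\end{equation}

\emph{Step 3: integration by parts.} Substitute (\ref{eG}) and then (\ref{cb})
into $\sum_pf_p\psi\otimes e_pG$, and take the coefficient of $\ep^{[m]}$. On
the term $X_I$, the operator $D_b$ in the first factor selects $b\in I$, and
the operator $D_a$ in the second factor selects $a\notin I$. Hence
$$
\sum_{p\in\PP_L}(f_p\otimes e_p)X=\sum_I\sigma_IX_I,\qquad
\sigma_I=\sum_{b\in I}\Bigl(\sum_j(\beta_b,\La_j)\,\phi_b(z_j)
-\sum_{a\notin I}(\beta_b,\beta_a)\,\phi_b(t_a)\Bigr).
$$
Since $\chi(t_b,u)=\phi_b(u)-\frac12$, formula (\ref{euler}) for
$\mathcal S=\{t_b:b\in I\}$ reads
$$
\sum_{b\in I}t_b\frac{\partial\log\Phi}{\partial t_b}
=-(\la,\beta_I)-\sigma_I+\tfrac12(\beta_I,\nu+\beta_I)
=-\sigma_I-d_{\beta_I}(\la,\nu).
$$
By Lemma \ref{psi}(i), $\sum_{b\in I}t_b\,\partial X_I/\partial t_b=-s_IX_I$.
Therefore
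$$
H_L(\la+\ka s)X=\sum_I\bigl(d_{\beta_I}(\la,\nu)+\ka s_I+\sigma_I\bigr)X_I
=-\sum_I\sum_{b\in I}\LL_bX_I\equiv0 .
$$

\emph{Step 4: conclusion.} As $\la$ is nonresonant, Lemma \ref{abrr} applies to
$\la+\ka s$. Tensoring it with the vector space
$\mathcal F/\sum_a\LL_a\mathcal F$, we obtain
$$
\pi X\equiv B_L(\la+\ka s)\,(\varepsilon\otimes1)X .
$$
Now $(\varepsilon\otimes1)X=G_{[m]}=z^sw^{C^-(s)}$. Since $\psi$ is grouplike,
$\pi X$ is the coefficient of $\ep^{[m]}$ in
$$
\psi^{-1}G=z^s\bigotimes_j\bigl(z_j^{-s}\psi^{-1}z_j^s\cdot g(z_j)\bigr)v_j .
$$
By Lemma \ref{psi}(ii), this coefficient is $z^sw^{C^+(s)}$. Multiplying by
$z^{-s}$, we get the proposition.
\end{proof}

\subsection{The KZ equations}

The next statement is a form of the theorem of Schechtman and Varchenko
\cite{SV}. We include a proof, since Lemma \ref{act} yields it directly in our
generality and normalization.

\begin{proposition}\label{kz}
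For $\ka\ne0$ and any $\la$, one has
$\Phi^{-1/\ka}\,\nabla_j(\la)\bigl(\Phi^{1/\ka}w\bigr)\equiv0$.
\end{proposition}

\begin{proof}
Take $s=0$. Then $g$ is regular at $0$, $g(\infty)=1$, and $Y_b=\phi_bF_b$. Let
$\bar g=g(z_j)$ and $G'=\bigotimes_{k\ne j}g(z_k)v_k$. For
$y=y_-+y_0+y_+\in\g\otimes R$, pairing $y$ with the first factor of
$\rr(z_j/u)$ gives
$$
x_y(u)=\frac{z_j\,(y_-+y_0/2)+u\,(y_++y_0/2)}{z_j-u}.
$$
Let $\{\xi\}$, $\{\xi^*\}$ be dual homogeneous bases of $\g$. By the invariance
of $\Om$, we have
$\rr(z_j/u)=\sum_\xi\bar g\xi^*\bar g^{-1}\otimes x_{\bar g\xi\bar g^{-1}}(u)$.
Writing the $j$-th factor first, we get
\begin{equation}\label{rG}
\sum_{k\ne j}\rr(z_j/z_k)^{(jk)}(\bar gv_j\otimes G')
=\sum_{\xi\in\h\oplus\n_+}\bar g\,\xi^*v_j\otimes
\sum_{k\ne j}x_{\bar g\xi\bar g^{-1}}(z_k)^{(k)}G',
\end{equation}
since $\xi^*v_j=0$ for $\xi\in\n_-$. Only finitely many terms are nonzero.

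Apply Lemma \ref{act} to $x=x_y$, where $y=\bar g\xi\bar g^{-1}$ and
$\xi\in\h\oplus\n_+$. The polar part of $A$ at $z_j$ is $z_j\xi/(z_j-u)$, and
$$
A(\infty)=-y_+-y_0/2,\qquad A(0)=g(0)^{-1}(y_-+y_0/2)\,g(0).
$$
So $A_-$ satisfies the assumptions of part (ii) of the lemma, and
$A_0(0)+A_0(\infty)=0$. The latter condition and the polar parts determine
$A_0$:
$$
A_0(u)=\chi(z_j,u)\,\xi_0+\sum_b\chi(t_b,u)\,c_b\,\beta_b,\qquad
c_b=-\phi_b(z_j)(y,F_b)=-(\xi,\bar g^{-1}D_b\bar g).
$$
Summation over $\xi$ gives
$\sum_\xi\bar g\xi^*v_j\otimes\xi_0=\bar gv_j\otimes\La_j$ and
$\sum_\xi c_b\,\bar g\xi^*v_j=-D_b\bar gv_j$.

Write $w=\sum_Iw_I$, where $w_I$ collects the terms of (\ref{wf}) with $I_j=I$,
and let $\mathcal S_I=\{z_j\}\cup\{t_b:b\in I\}$. By Lemma \ref{act}(ii) and the
formulas just obtained, the coefficient of $\ep^{[m]}$ in (\ref{rG}) is
$$
\sum_{k\ne j}\rr(z_j/z_k)^{(jk)}w=\sum_I\ \sum_{\zeta\in\mathcal S_I,\
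\zeta'\notin\mathcal S_I}(\mu_\zeta,\mu_{\zeta'})\,\chi(\zeta,\zeta')\,w_I .
$$
Also, $\la^{(j)}w_I=(\la,\La_j-\beta_I)w_I$, and $w_I$ is homogeneous of degree
zero in the variables from $\mathcal S_I$. So by (\ref{euler}),
$\Phi^{-1/\ka}\nabla_j(\la)(\Phi^{1/\ka}w)=-\sum_I\sum_{b\in I}\LL_bw_I$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\g$ be any Lie algebra from Section 2.1, for example a symmetrizable
Kac-Moody algebra. Let $V_1,\dots,V_N$ be highest weight modules, and let $\la$
be nonresonant.

(i) For any $\ka\in\C$ and $i=1,\dots,r$, one has
$\Theta_{\om_i}w\equiv K_{\om_i}(z,\la)\,w$.

(ii) For $\ka\ne0$, every hypergeometric integral solves the joint system of KZ
and dynamical difference equations:
$$
\nabla_j(\la)\Psi_\Sigma(z,\la)=0,\qquad
\Psi_\Sigma(z,\la+\ka\om_i)=K_{\om_i}(z,\la)\,\Psi_\Sigma(z,\la)
$$
for all $j$ and $i$.
\end{thm}

\begin{proof}
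Join a generic point of $C_0$ to its translate by $\om_i$. The segment avoids
the faces of codimension two, so it defines a gallery. Since
$(\beta,\om_i)\ge0$ for $\beta>0$, all crossings are in the positive direction.
Apply Proposition \ref{cross} and (\ref{facet}) at each crossing. The wall
operators do not depend on $t$, so they preserve the relation $\equiv$. We get
$w^{C_0+\om_i}\equiv T_{C_0+\om_i,C_0}\,w$. Multiplying by $z^{\om_i}$ and using
(\ref{shift}), we obtain (i). Part (ii) follows by integrating Proposition
\ref{kz} and part (i) over $\Sigma$.
\end{proof}

In view of Section \ref{finite}, we obtain the following.

\begin{corollary}
For every finite dimensional simple Lie algebra, the hypergeometric solutions
of the trigonometric KZ equations satisfy the dynamical difference equations
of \cite{TV}, as conjectured there.
\end{corollary}

\section{Applications to Bethe vectors and determinants}

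\subsection{Bethe vectors}

Let $\ka=0$. By Theorem \ref{compat}, the operators $K_{\om_i}$ commute with
each other and with the trigonometric Gaudin Hamiltonians
$\la^{(j)}+\sum_{k\ne j}\rr(z_j/z_k)^{(jk)}$. Let $t$ be a critical point of
$\Phi$ outside the hyperplanes $t_a=0$, $t_a=z_j$, $t_a=t_b$. The value $w(t)$
is called a Bethe vector.

\begin{corollary}
For $\ka=0$ and nonresonant $\la$, every Bethe vector satisfies
$$
K_{\om_i}(z,\la)\,w(t)=\prod_jz_j^{(\La_j,\om_i)}
\prod_{a:\ \beta_a=\al_i}t_a^{-1}\cdot w(t).
$$
\end{corollary}

\begin{proof}
For $\ka=0$, all elements of $\sum_a\LL_a\mathcal F$ vanish at critical points.
So the claim follows from Theorem \ref{main}(i).
\end{proof}

\subsection{Determinants of hypergeometric integrals}

Let $\g$ be a finite dimensional simple Lie algebra, let the $V_j$ be finite
dimensional, and let $\ka\ne0$. For a positive root $\beta$ put
$a^\pm_{\beta,k}=(\la\pm\frac12(\nu+k\beta),\beta)$, and define
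$$
\mathcal G(z,\la)=\det\bigl(z^{\la/\ka}|_{V[\nu]}\bigr)\prod_{\beta}\prod_{k\ge1}
\left(\frac{\Gamma(a^+_{\beta,k}/\ka)}{\Gamma(a^-_{\beta,k}/\ka)}\right)
^{\dim V[\nu+k\beta]},
$$
where $\beta$ runs over the positive roots. For $\mathfrak{sl}_n$, the
following result is due to \cite{TV,MV}.

\begin{corollary}
Let $\la$ be generic, $D=\dim V[\nu]$, and let $\Sigma_1,\dots,\Sigma_D$ be any
twisted cycles. Then
$\det(\Psi_{\Sigma_1},\dots,\Psi_{\Sigma_D})/\mathcal G$ is invariant under the
translations of $\la$ by $\ka P^\vee$.
\end{corollary}

\begin{proof}
Decompose $\bigoplus_{k\in\Z}V[\nu+k\beta]$ into irreducible modules over the
$\mathfrak{sl}_2$-subalgebra of $\beta$. Consider a summand with weights
$\nu+k\beta$, $k_0\le k\le k_1$. If $k_0\le0\le k_1$, then $B_{\Z\beta}(\la)$ acts
on its vector of weight $\nu$ by $\prod_{k=1}^{k_1}a^+_{\beta,k}/a^-_{\beta,k}$
(\cite{TV}, Section 2.5). If $k_0\ge1$, then
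$\prod_{k=k_0}^{k_1}a^+_{\beta,k}/a^-_{\beta,k}=1$, since $k\to k_0+k_1-k$
exchanges $a^+$ and $a^-$. Hence
$$
\det B_{\Z\beta}(\la)|_{V[\nu]}
=\prod_{k\ge1}\bigl(a^+_{\beta,k}/a^-_{\beta,k}\bigr)^{\dim V[\nu+k\beta]}.
$$
The determinant of $W_{[\beta,n]}$ is obtained by adding $\ka n$ to each
$a^\pm_{\beta,k}$. Multiplying over $\beta$ and $0\le n<(\beta,\om_i)$, we get
$\det K_{\om_i}(z,\la)=\mathcal G(z,\la+\ka\om_i)/\mathcal G(z,\la)$. It remains
to apply Theorem \ref{main}(ii).
\end{proof}

{\bf Remark.} If $N=1$ and $\dim V[\nu]=1$, then $\Psi_\Sigma$ is an integral of
Selberg type attached to $\g$ (for $\mathfrak{sl}_2$ it is the Selberg integral,
see \cite{MV}). The corollary gives its dependence on $\la$ up to a periodic
factor. This factor depends on the cycle, and we do not compute it.

\end{document}
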